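\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Sharp limits to the universality of the Pareto law for extremes of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exceedances of observables that depend on the distance from a reference point are commonly modelled by a Generalized Pareto Distribution (GPD) whose parameters are fixed by the local dimension $D$ of the invariant measure. This law was proposed as universal, and was later found to fail on particular fractal attractors. We determine how often it can hold, even approximately. Let $D$ be non-integer. For every probability measure and every fixed or quantile-based threshold, the reference points whose exceedances lie within Kolmogorov distance $\eps$ of the predicted GPD have measure at most $\eps^{1-\lfloor D\rfloor/D-o(1)}$. The same bound holds for the fraction of thresholds at almost every point, and the exponent is attained by a Bernoulli measure of an expanding map. The points where the law holds in the limit form a set of packing dimension at most $\lfloor D\rfloor$. We then show that the existence of the local dimension does imply the law after a suitable average over thresholds. An exact identity between fixed and quantile-based thresholds shows that the usual quantile-based estimator has a strictly positive mean bias whenever $D$ is not an integer, while its harmonic mean over thresholds is consistent. These results need no mixing assumption.
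\end{abstract}

\maketitle

\section{Introduction}

Classical extreme value theory describes the tail of a distribution in two ways. Maxima over long blocks lead to the Generalized Extreme Value (GEV) family \cite{gnedenko}, and exceedances over a high threshold lead to the Generalized Pareto Distribution (GPD) \cite{balkema,pickands}. As in \cite{LFW}, we speak of the Gnedenko and of the Pareto approach.

For deterministic systems the Gnedenko approach came first. It applies to functions of the distance from a reference point $\zeta$, and requires mixing conditions or exponential hitting time statistics \cite{collet,FFT1,FFT2}. Lucarini, Faranda and Wouters \cite{LFW} observed that the Pareto approach involves only the invariant measure $\nu$, and so covers regular motions too. They argued that the exceedances follow a GPD, with parameters determined by the local dimension $D$, as soon as $D$ exists. This law was developed in \cite{LFWK,book} and underlies a widely used estimator of dimension \cite{FMY,datseris}.

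The existence of $D$, however, fixes $\log\nu(B_r(\zeta))$ only up to $o(\log r)$, whereas the law requires $r\mapsto\nu(B_r(\zeta))$ to be regularly varying. Del Amo, Datseris and Holland \cite{delamo} showed that regular variation fails for the middle-third Cantor measure. They also gave numerical evidence, including the H\'enon map and the solenoid, that failure is typical in fractional dimension. Theiler \cite{theiler} had noticed a related effect of lacunarity on estimates of the correlation dimension.

The closest general results belong to geometric measure theory. Marstrand \cite{marstrand} proved that $s$ is an integer if $r^{-s}\nu(B_r(\zeta))$ has a positive finite limit on a set of positive measure. Preiss \cite{preiss} allowed a small oscillation of this ratio. His theory of tangent measures also yields the qualitative fact that regular variation on a set of positive measure forces an integer index, and we do not claim this fact as new. Later work includes a proof of Marstrand's theorem by analyticity \cite{KP}, square function estimates in fractional dimension \cite{CPT}, and quantitative rigidity in integer dimension \cite{pigati}. To our knowledge, none of these results bounds the probability of a good Pareto fit at a given threshold, or gives the dimension of the set on which the law holds.

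In this paper we answer both questions sharply, for all measures. The probability of a fit of accuracy $\eps$ is governed by the exponent
\begin{equation}
\gamma(D)=1-\frac{\lfloor D\rfloor}{D},
\label{gamma}
\end{equation}
which does not depend on the ambient dimension (Theorems \ref{upper} and \ref{lower}). We also prove a form of the law that is valid under exactly the hypothesis of \cite{LFW}, and we deduce that the standard dimension estimator is biased upwards on every measure of fractional dimension (Theorem \ref{average}).

Section II recalls the setting and the Gnedenko approach. Section III contains the results and their proofs. Section IV applies them to specific systems, and Section V gives our conclusions.

\section{Gnedenko approach: setting and known laws}

The ambient space $\M$ is either Euclidean $\R^d$ or a smooth, closed, connected Riemannian manifold of dimension $d$, such as a flat torus. Balls $B_r(\zeta)$ are open, and $\nu$ is a Borel probability measure on $\M$. The local dimension is
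\begin{equation}
D(\zeta)=\lim_{r\to0}\frac{\log\nu(B_r(\zeta))}{\log r},
\label{locdim}
\end{equation}
when the limit exists. With $r=\dist(x,\zeta)$ and $\beta>0$, the observables of \cite{LFW} are
\[
g_1=-\log r,\qquad g_2=r^{-\beta},\qquad g_3=C_0-r^{\beta}.
\]
The tail of $g_1$ is denoted by $m(u)=\nu(B_{e^{-u}}(\zeta))$.

Suppose that a map $f$ preserves $\nu$, and let $M_N$ be the maximum of $g_1$ over $N$ consecutive points of an orbit. Exponential hitting time statistics for balls around $\zeta$ amounts to \cite{FFT1,FFT2}
\begin{equation}
\lim_{u\to\infty}\ \sup_N\big|\nu(M_N\le u)-e^{-Nm(u)}\big|=0.
\label{hts}
\end{equation}
If, in addition, $\nu(B_r(\zeta))\sim cr^D$, then for suitable $u_N\to\infty$ one obtains the Gumbel law
\begin{equation}
\nu(M_N\le u_N+y)\to\exp(-e^{-Dy}),\qquad y\in\R.
\label{gumbel}
\end{equation}
This law has also been used for singular measures \cite{LFTV}. We return to it in Section \ref{secgev}.

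\section{The Pareto approach: sharp bounds and an averaged law}

Fix $\zeta$ in the support of $\nu$ and a threshold $T=g_i(r)$. Given that an exceedance occurs, it is larger than $z=g_i(tr)-T$ with probability $\nu(B_{tr}(\zeta))/\nu(B_r(\zeta))$, for $0<t\le1$. This ratio equals $t^s$ precisely when $z$ follows the GPD with tail $(1+\xi z/\sigma)^{-1/\xi}$ and the following parameters:
\begin{itemize}
\item for $g_1$: $\xi=0$ and $\sigma=1/s$;
\item for $g_2$: $\xi=\beta/s$ and $\sigma=T\beta/s$;
\item for $g_3$: $\xi=-\beta/s$ and $\sigma=(C_0-T)\beta/s$.
\end{itemize}
For all three observables, the Kolmogorov distance of the exceedances from this GPD is therefore
\begin{equation}
\Delta_s(\zeta,r)=\sup_{0<t\le1}\left|\frac{\nu(B_{tr}(\zeta))}{\nu(B_r(\zeta))}-t^s\right|.
\label{delta}
\end{equation}
The law of \cite{LFW} asserts that $\Delta_{D(\zeta)}(\zeta,r)\to0$ as $r\to0$.

We set $\Delta_s=1$ if $r=0$ or if $\zeta$ lies outside the support. Since $s$ is fitted in practice, we also put $\Delta_I=\min_{s\in I}\Delta_s$ for a compact interval $I\subset(0,\infty)$. This is a Borel function of $(\zeta,r)$, because both extrema can be computed over countable dense sets.

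A \emph{threshold rule} is a 1-Lipschitz function $r:\M\to[0,1]$, where the bound $1$ only fixes the unit of length. A constant is a threshold rule. So is the quantile radius $\sup\{r\le1:\nu(B_r(\zeta))\le q\}$, because $B_r(\zeta)\subset B_{r+\dist(\zeta,\zeta')}(\zeta')$.

The upper and lower \emph{densities} of a set $A\subset[0,\infty)$ are the upper and lower limits of $U^{-1}\mathrm{Leb}(A\cap[0,U])$ as $U\to\infty$.

\subsection{Upper bounds in fractional dimension}

In this subsection $n\ge0$ is an integer and $I=[a,b]\subset(n,n+1)$. Constants never depend on $\nu$.

We start with the points at which the power law is exact. The use of Gaussian integrals is due to Kirchheim and Preiss \cite{KP}, who treated the case where these points make up the whole support.

\begin{lemma}\label{exact}
Let $\mu$ be a Radon measure on $\R^d$ and $s>0$. The set
\[
\mathcal U=\{x:\mu(B_t(x))=t^s\ \text{for all }t>0\}
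\]
has Hausdorff dimension at most $\lfloor s\rfloor$.
\end{lemma}

\begin{proof}
We may assume $\mathcal U\ne\emptyset$, so that $\mu$ has polynomial growth. For $\lambda>0$ the function
\begin{align*}
\Phi_\lambda(x)&=\int e^{-\lambda|x-y|^2}d\mu(y)\\
&=\lambda\int_0^\infty e^{-\lambda\tau}\mu(B_{\sqrt\tau}(x))\,d\tau
\end{align*}
is then real analytic, since the first integral extends to complex $x$ with locally uniform convergence. By uniqueness of the Laplace transform and left continuity of $t\mapsto\mu(B_t(x))$, the set $\mathcal U$ is the common zero set of the functions $F_\lambda=\Phi_\lambda-\Gamma(1+s/2)\lambda^{-s/2}$.

We claim that, for every connected analytic submanifold $\mathcal N\subset\R^d$, the set $\mathcal U\cap\mathcal N$ is a countable union of analytic submanifolds. We use induction on $\dim\mathcal N$. The claim is clear if $\mathcal N$ is a point or if $\mathcal N\subset\mathcal U$. Otherwise some $F=F_\lambda$ is not identically zero on $\mathcal N$, and so vanishes to finite order at each of its zeros on $\mathcal N$. Cover $\mathcal N$ by countably many analytic charts. In a chart, each zero of $F$ lies on one of the hypersurfaces
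\[
\{\partial^\alpha F=0,\ \nabla\partial^\alpha F\neq0\},
\]
with $|\alpha|$ one less than the order of vanishing. These hypersurfaces have countably many components, each of dimension $\dim\mathcal N-1$, and the induction hypothesis applies to them.

Taking $\mathcal N=\R^d$, we find that $\mathcal U$ is a countable union of submanifolds, each contained in $\mathcal U$. Let $j$ be the dimension of one of them. For small $\rho$, a fixed bounded part of it contains the centres of at least $c\rho^{-j}$ disjoint balls of radius $\rho$. Each ball has mass $\rho^s$. As $\mu$ is locally finite, $j\le s$, and hence $j\le\lfloor s\rfloor$.
\end{proof}

We pass to approximate power laws by compactness and iteration, in the manner of the dimension reduction arguments used for singular sets \cite{white}. Call $\zeta$ \emph{$(k,R)$-regular} if there are $c>0$ and $s\in I$ such that
\begin{equation}
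\big|c^{-1}\nu(B_{tR}(\zeta))-t^s\big|\le1/k\quad\text{for }0<t\le k.
\label{regular}
\end{equation}
Both $c$ and $s$ may depend on $\zeta$ and $R$.

\begin{lemma}\label{cover}
For every $p>n$ there is an integer $k=k(\M,I,p)\ge2$ with the following property. Let $0<\rho\le R_0\le1/k$. Let $E$ be a set of diameter at most $R_0$ whose points are $(k,R)$-regular for all $R\in[\rho,R_0]$. Then $E$ is the union of at most $(kR_0/\rho)^p$ sets of diameter less than $\rho$.
\end{lemma}

\begin{proof}
We first show that some $k$ has the following splitting property: for $R\le1/k$, every set $E$ of $(k,R)$-regular points with $\diam E\le R$ is a finite union of sets $E_i$ with
\begin{equation}
\diam E_i\le t_iR,\quad \frac1k\le t_i\le\frac12,\quad\sum_it_i^p\le1.
\label{split}
\end{equation}

Suppose that for each $k$ there is a counterexample $\nu_k,R_k,E^{(k)}$. Choose $\zeta_k\in E^{(k)}$, with constants $c_k,s_k$ in Eq.~\eqref{regular}. Take normal coordinates at $\zeta_k$, divide lengths by $R_k$, and let $\mu_k$ be $\nu_k/c_k$ in these coordinates. Since $R_k\to0$, the charts exhaust $\R^d$, and the rescaled distances converge to the Euclidean one uniformly on bounded sets. By Eq.~\eqref{regular}, the $\mu_k$ are locally uniformly bounded. Along a subsequence, $s_k\to s\in I$, the measures $\mu_k$ converge vaguely to a Radon measure $\mu$, and the closures of the rescaled sets $E^{(k)}$ converge in the Hausdorff metric to a compact set $K$. Comparing with slightly smaller and larger balls gives $\mu(B_t(0))=t^s$ for all $t>0$.

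Let $y\in K$, and take $y_k\in E^{(k)}$ with $y_k\to y$. In the rescaled distance, $y_k$ satisfies Eq.~\eqref{regular} for $\mu_k$, with $R=1$ and some $c_k',s_k'$. The inclusions
\[
B_1(0)\subset B_2(y_k)\subset B_3(0)
\]
keep $c_k'$ away from $0$ and $\infty$. A further subsequence gives $\mu(B_t(y))=c't^{s'}$ for all $t>0$. For $t>1$ we have $B_{t-1}(0)\subset B_t(y)\subset B_{t+1}(0)$, and letting $t\to\infty$ forces $s'=s$ and $c'=1$. Thus $K\subset\mathcal U$.

By Lemma \ref{exact}, $K$ has zero $p$-dimensional Hausdorff measure. Being compact, it is covered by finitely many open Euclidean balls of diameters $t_i/2$, with $t_i\le1/2$ and $\sum t_i^p\le1$. For large $k$ in the subsequence, these balls cover $E^{(k)}$, their diameters in the rescaled distance are at most $t_i$, and $t_i\ge1/k$. This contradicts the choice of $E^{(k)}$ and proves the splitting property.

Now give the set $E$ of the statement the label $R_0$. Whenever a set has a label $R\ge\rho$, split it as in Eq.~\eqref{split} and give the pieces the labels $t_iR$. Labels bound diameters, and the sum of their $p$-th powers never increases. Each splitting at least halves the label, so the process ends, with all labels in $[\rho/k,\rho)$. The number of final sets is therefore at most $R_0^p/(\rho/k)^p$.
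\end{proof}

A good fit at a single threshold gives regularity over a long range of scales. Indeed, if $\Delta_I(\zeta,r)\le\eps<1$, then
\begin{equation}
\zeta\text{ is $(k,R)$-regular for }(k\eps)^{1/b}r\le R\le r/k.
\label{range}
\end{equation}
To see this, take $s\in I$ with $\Delta_s(\zeta,r)\le\eps$ and $c=\nu(B_r(\zeta))(R/r)^s$. The error in Eq.~\eqref{regular} is then at most $\eps(r/R)^b\le1/k$. We use this to turn Lemma \ref{cover} into an estimate of mass.

\begin{lemma}\label{mass}
Let $n<p<a$, let $k$ be as in Lemma \ref{cover}, and put $\theta=3(k\eps)^{1/b}$. There are $C,\eps_0>0$, depending only on $\M,I,p$, such that the following holds for $\eps\le\eps_0$. Let $r$ be a threshold rule, and let $G$ be any set on which $\Delta_I(\zeta,r(\zeta))\le\eps$. Then $G$ is covered by countably many balls $B_{\theta r(y_j)}(y_j)$, with $y_j\in G$, such that
\begin{multline}
\sum_j\nu\big(B_{2\theta r(y_j)}(y_j)\big)\\
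\le C\eps^{(a-p)/b}\,\nu\Big(\bigcup_{\zeta\in G}B_{r(\zeta)}(\zeta)\Big).
\label{masseq}
\end{multline}
\end{lemma}

\begin{proof}
Take $\eps_0$ so small that $\theta\le1/k$ and $\eps\le10^{-b}/2$. The $5r$-covering lemma \cite{mattila} gives countably many $\zeta_i\in G$, with $r_i=r(\zeta_i)$, such that the balls $B^i=B_{r_i/10}(\zeta_i)$ are disjoint and the sets $G_i=G\cap B_{r_i/2}(\zeta_i)$ cover $G$.

For $y\in G_i$, the Lipschitz condition gives $r_i/2\le r(y)\le3r_i/2$, so that $B_{r(y)/3}(y)\subset B_{r_i}(\zeta_i)$. Using the fit at $y$ with $t=1/3$, and at $\zeta_i$ with $t=1/10$, we get
\begin{equation}
\nu(B_{r(y)}(y))\le4\cdot30^b\,\nu(B^i).
\label{doubling}
\end{equation}

Put $\rho=\theta r_i/2$ and $R_0=r_i/(2k)$. By Eq.~\eqref{range}, all points of $G_i$ are $(k,R)$-regular for $R\in[\rho,R_0]$. The set $G_i$ is a union of sets of diameter at most $R_0$, whose number is bounded in terms of $\M$ and $k$. By Lemma \ref{cover}, it is the union of at most $C\theta^{-p}$ nonempty sets of diameter less than $\rho$. Choose a point $y_j$ in each. Since $\rho\le\theta r(y_j)$, the balls $B_{\theta r(y_j)}(y_j)$ cover $G_i$.

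The fit at $y_j$, Eq.~\eqref{doubling} and the inequality $\eps\le\theta^a$ give
\begin{align*}
\nu\big(B_{2\theta r(y_j)}(y_j)\big)&\le\big((2\theta)^a+\eps\big)\,\nu\big(B_{r(y_j)}(y_j)\big)\\
&\le C\theta^a\nu(B^i).
\end{align*}
The set $G_i$ thus contributes at most $C\theta^{a-p}\nu(B^i)$ to the sum. Summing over the disjoint balls $B^i$ proves Eq.~\eqref{masseq}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{upper}
Let $I=[a,b]\subset(n,n+1)$ and $0<\gamma<1-n/a$. There is $C=C(\M,I,\gamma)$ such that every Borel probability measure $\nu$ on $\M$ has the following properties.
\begin{itemize}
\item[(i)] For every threshold rule $r$ and every $\eps>0$,
\[
\nu\{\zeta:\Delta_I(\zeta,r(\zeta))\le\eps\}\le C\eps^\gamma.
\]
\item[(ii)] For $\nu$-a.e.\ $\zeta$ and every $\eps>0$, the set $\{u\ge0:\Delta_I(\zeta,e^{-u})\le\eps\}$ has upper density at most $C\eps^\gamma$.
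\item[(iii)] The set of all $\zeta$ with $\lim_{r\to0}\Delta_I(\zeta,r)=0$ has packing dimension, and hence Hausdorff dimension, at most $n$.
\end{itemize}
\end{theorem}

\begin{proof}
For $p>n$ close to $n$, we can divide $I$ into finitely many intervals $[a',b']$ with $(a'-p)/b'\ge\gamma$. Measure and upper density are subadditive, so in (i) and (ii) we may assume $(a-p)/b\ge\gamma$. By enlarging $C$ we may also assume $\eps\le\eps_0$. Then (i) follows at once from Lemma \ref{mass}.

For (ii), let $\eta=C\eps^{(a-p)/b}$ be the factor in Eq.~\eqref{masseq}, and let $L=\log(1/\theta)$. Fix $u_0\in[0,L)$ and put
\[
r_j=\theta^je^{-u_0},\qquad A_j=\{\zeta:\Delta_I(\zeta,r_j)\le\eps\}.
\]
We claim that, for $j_1<\dots<j_\ell$, the set $A_{j_1}\cap\dots\cap A_{j_\ell}$ is covered by balls of radius $\theta r_{j_\ell}$ whose doubles have total mass at most $\eta^\ell$. For $\ell=1$ this is Lemma \ref{mass}. For the inductive step, apply the lemma to $G=A_{j_{\ell+1}}\cap B$, for each ball $B$ of the previous cover. As $r_{j_{\ell+1}}\le\theta r_{j_\ell}$, the union on the right of Eq.~\eqref{masseq} lies in the double of $B$. This proves the claim.

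Such product bounds give a Chernoff estimate \cite{PS}. With $Y_N=\sum_{j=0}^{N-1}\mathbf 1_{A_j}$,
\[
\int2^{Y_N}d\nu=\int\prod_{j=0}^{N-1}(1+\mathbf 1_{A_j})\,d\nu\le(1+\eta)^N,
\]
so $\nu(Y_N\ge2\eta N)\le(e/4)^{\eta N}$. By Borel--Cantelli, $\limsup Y_N/N\le2\eta$ almost everywhere. By Fubini's theorem, for a.e.\ $\zeta$ this holds for a.e.\ $u_0$.

The set in (ii) meets $[0,NL)$ in Lebesgue measure $\int_0^LY_N\,du_0$. Since $Y_N/N\le1$, the reverse Fatou lemma bounds its upper density by $2\eta$. Applying this to $\eps=2^{-j}\eps_0$, $j\ge0$, and enlarging $C$, we obtain one null set for all $\eps$.

For (iii), take any $p>n$ and the corresponding $k$. The set in question is contained in the union over $j\ge1$ of
\[
E_j=\{\zeta:\Delta_I(\zeta,r)\le k^{-b-1}\text{ for }0<r\le1/j\}.
\]
By Eq.~\eqref{range}, the points of $E_j$ are $(k,R)$-regular for all $R\le1/(jk)$. By Lemma \ref{cover}, bounded subsets of $E_j$ have upper box dimension at most $p$. The union therefore has packing dimension at most $p$, and we let $p\downarrow n$.
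\end{proof}

Shrinking $I$ around a non-integer $D$ gives the bound $\eps^{\gamma(D)-o(1)}$, with $\gamma(D)$ as in Eq.~\eqref{gamma}. Countably many pairs $(I,\gamma)$ suffice for all $D$, so in (ii) one may take $D=D(\zeta)$. In particular, at almost every point of fractional local dimension, $\Delta_D$ does not tend to zero along any set of thresholds of positive upper density.

\subsection{Optimality of the exponent}

To obtain good fits as often as possible, we put mass on an $n$-plane and hide it from larger balls by matching moments.

\begin{theorem}\label{lower}
Let $0<D<d$ be non-integer. There is an expanding piecewise affine map in $\R^d$, with countably many branches and a Bernoulli invariant measure $\nu$, such that the following holds at $\nu$-a.e.\ $\zeta$. The local dimension is $D$, and for all small $\eps$ the set $\{u\ge0:\Delta_D(\zeta,e^{-u})\le\eps\}$ has lower density at least
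\[
c\,\eps^{\gamma(D)}|\log\eps|^{-3},
\]
where $c>0$ is a constant. Moreover, for $n<d$, neither (i) nor (ii) of Theorem \ref{upper} holds with $\gamma>1-n/a$, and the bound in (iii) is attained.
\end{theorem}

\begin{proof}
\emph{Step 1: one scale.} Let $n=\lfloor D\rfloor$, and define a probability measure on $[0,1]$ by $\tau_0([0,w])=w^{D-n}$. Let $P$ be the polynomial of degree at most $n$ such that $\int QP\,d\tau_0=Q(0)$ for all polynomials $Q$ of degree at most $n$. With $\alpha_0=1/\max_{[0,1]}|P|$, the measure
\[
\tilde\tau=\alpha_0\delta_0+(1-\alpha_0P)\tau_0
\]
is nonnegative, and its moments of orders $0,\dots,n$ are those of $\tau_0$.

For $0<\rho\le1/2$, let $\tau_\rho$ agree with $\tau_0$ on $(\rho,1]$. On $[0,\rho]$, let it be $\rho^{D-n}$ times the image of $\tilde\tau$ under $w\mapsto\rho w$. The restrictions of $\tau_\rho$ and $\tau_0$ to $[0,\rho]$ then have the same moments up to order $n$.

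For $0\le\rho\le1/2$, let $\omega_\rho$ be the product of the uniform probability on $[-2,2]^n$ with $\tau_\rho$, placed in $\R^{n+1}\subset\R^d$. The set $S=[-1,1]^n\times\{0\}$ has mass
\begin{equation}
\omega_\rho(S)=2^{-n}\alpha_0\rho^{D-n}.
\label{Smass}
\end{equation}
For $x\in S$ and $0<r\le1$,
\[
\omega_\rho(B_r(x))=c_n\int_{[0,r)}(r^2-w^2)^{n/2}d\tau_\rho(w).
\]
For $\rho=0$ this equals $c_*r^D$, with $c_*>0$. Thus $\omega_0$ obeys the law exactly on the $n$-dimensional set $S$, and (iii) is sharp. For $\rho>0$ we claim that
\begin{equation}
\big|\omega_\rho(B_r(x))-c_*r^D\big|\le C\rho^D.
\label{pattern}
\end{equation}
If $r\le2\rho$, both terms are $O(\rho^D)$. If $r>2\rho$, then on $[0,\rho]$ the integrand differs from its Taylor polynomial of degree $n$ by $O(\rho^{n+1}/r)=O(\rho^n)$. The polynomial has the same integral under $\tau_\rho$ and $\tau_0$, and $[0,\rho]$ has mass $\rho^{D-n}$ under both. This proves the claim.

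For $r\le1/2$ and small $\rho$, Eq.~\eqref{pattern} survives if the mass and the centre are displaced by $O(\rho^d)$. Indeed, the mass of the ball then lies between the old values at radii $r\pm O(\rho^d)$, and $d\min(1,D)\ge D$. For any such displaced measure, and any such centre $x'$ in its support,
\begin{equation}
\Delta_D(x',r)\le C_1\rho^D\qquad\text{for }1/4\le r\le1/2.
\label{goodfit}
\end{equation}
With $\eps=C_1\rho^D$, the mass in Eq.~\eqref{Smass} is a constant times $\eps^{\gamma(D)}$. Taking $D=a$ shows that (i) is sharp.

\emph{Step 2: the invariant measure.} Fix an integer $A$ with $Ad/D\ge A+d+3$, and then a large $j_0$. For $j\ge j_0$ put $\rho_j=2^{-j}$, and choose weights $w_j$ proportional to $j^{-3}$ with sum $1$.

Partition $\R^d$ into cubes of side $\rho_j^d$. Divide each cube into $2^{Adj}$ equal subcubes, and share its $\omega_{\rho_j}$-mass equally among their centres. Multiply these masses by $w_j$, and move the centres by
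\[
\pi_j(x)=2^{-j}e_1+4^{-j}x,
\]
where $e_1$ is a unit vector. We call the resulting atoms of positive mass the \emph{letters of type $j$}. Letter $i$ has position $y_i$ and mass $q_i$, and $\sum_iq_i=1$. Letters of type $j$ are at least $2^{-(A+d+2)j}$ apart, and at distance at least $2^{-j-2}$ from all other types.

There are at most $e^{Cj}$ letters of type $j$, each of mass at most $2^{-Adj}$. Hence
\[
\mathcal E_j=-w_j^{-1}\sum_{i\text{ of type }j}q_i\log q_i
\]
satisfies $Adj\log2\le\mathcal E_j\le C'j$. For $i$ of type $j$, set
\[
\lambda_i=e^{-\mathcal E_j/D}\le2^{-(A+d+3)j},\qquad\phi_i(x)=y_i+\lambda_ix.
\]
For $j_0$ large, the balls $\phi_i(B_{10}(0))$ are disjoint and lie in $B_{1/2}(0)$.

Let $\nu$ be the law of $\zeta=\lim_N\phi_{i_1}\circ\dots\circ\phi_{i_N}(0)$, where the letters are independent with probabilities $q_i$. It is a Bernoulli measure for the map $f$ equal to $\phi_i^{-1}$ on $\phi_i(B_1(0))$.

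Write $\Lambda_N=\lambda_{i_1}\cdots\lambda_{i_N}$. By separation, $\nu(B_{3\Lambda_N}(\zeta))=q_{i_1}\cdots q_{i_N}$. The number $\chi=D^{-1}\sum_jw_j\mathcal E_j$ is finite, and the strong law of large numbers gives, almost surely,
\[
-\frac{\log\Lambda_N}{N}\to\chi,\qquad-\frac{\log(q_{i_1}\cdots q_{i_N})}{N}\to D\chi.
\]
By monotonicity in the radius, $D(\zeta)=D$.

\emph{Step 3: counting good thresholds.} Mark a letter if the cube it comes from meets $S$. Suppose that $i_{N+1}$ is marked and of type $j$, and apply the similarity $(\phi_{i_1}\circ\dots\circ\phi_{i_N}\circ\pi_j)^{-1}$. It sends $\zeta$ to a point within $O(\rho_j^d)$ of $S$. On the unit ball around that point, the image of $\nu$ is a multiple of a measure obtained from $\omega_{\rho_j}$ by displacements of size $O(\rho_j^d)$. By Eq.~\eqref{goodfit},
\[
\Delta_D(\zeta,r)\le C_1\rho_j^D\quad\text{for }\frac14\le\frac{r}{4^{-j}\Lambda_N}\le\frac12.
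\]
These radii lie in $(\Lambda_{N+1},\Lambda_N)$. Different values of $N$ thus give disjoint intervals of length $\log2$ in the variable $u=-\log r$.

Almost surely, marked letters of type $j$ occur with frequency at least $w_j\omega_{\rho_j}(S)$. The union of the intervals therefore has lower density at least
\[
\chi^{-1}w_j\,\omega_{\rho_j}(S)\log2\ \ge\ cj^{-3}\rho_j^{D-n}.
\]
Given a small $\eps$, take the least $j$ with $C_1\rho_j^D\le\eps$. This gives the stated bound, and $D=a$ shows that (ii) is sharp.
\end{proof}

\subsection{The law on average, and the bias of the estimator}

We now ask what does follow from Eq.~\eqref{locdim} alone. Fix $\zeta$ with $0<D=D(\zeta)<\infty$, and let $X=-\log\dist(x,\zeta)$, with $x$ distributed according to $\nu$. The tail of the exceedances over $u$ is $H_u(z)=m(u+z)/m(u)$. Put
\begin{align*}
J(u)&=\int_u^\infty m=\mathbb E(X-u)_+,\\
T(v)&=\inf\{u:m(u)\le e^{-v}\}.
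\end{align*}
Fitting an exponential law by maximum likelihood estimates $D$ by the reciprocal of the mean excess. There are two versions:
\begin{equation}
h(u)=\frac{m(u)}{J(u)},\qquad\tilde h(v)=\frac{e^{-v}}{J(T(v))}.
\label{estimators}
\end{equation}
The first uses the fixed threshold $u$. The second keeps the top fraction $e^{-v}$ of the data, as is done in applications \cite{FMY,datseris}. For an ergodic system, Birkhoff's theorem shows that they are the limits of the corresponding sample estimates along almost every orbit (for $\tilde h$, at continuity points of $T$).

Write $\langle F\rangle_U=U^{-1}\int_1^UF$, and let
\[
W(y)=\min\{(y-D)^2,D^2\}.
\]
Averaging over scales is familiar for densities \cite{BF} and for the Hill estimator \cite{RS}, and a harmonic mean over reference points was proposed in \cite{MG}. Part (i) below is elementary and in that spirit. Parts (ii) and (iii) are, to our knowledge, new.

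\begin{theorem}\label{average}
At every $\zeta$ with $0<D=D(\zeta)<\infty$, the following hold as $U,V\to\infty$.
\begin{itemize}
\item[(i)] For each $z\ge0$, $\exp\langle\log H_\cdot(z)\rangle_U\to e^{-Dz}$. Moreover, $\langle h\rangle_U\to D$ and $\langle1/\tilde h\rangle_V\to1/D$.
\item[(ii)] The bias of $\tilde h$ is given by the fluctuations of $h$:
\[
\big\langle\min(\tilde h,2D)\big\rangle_V=D+\frac{\langle W(h)\rangle_{T(V)}}{D}+o(1).
\]
\end{itemize}
At $\nu$-a.e.\ such $\zeta$ for which $D$ is not an integer, we also have:
\begin{itemize}
\item[(iii)] $\liminf_V\langle\tilde h\rangle_V\ge D+c$, where $c>0$ depends only on $\M$ and $D$.
\end{itemize}
\end{theorem}

\begin{proof}
By Eq.~\eqref{locdim}, both $\log m(u)$ and $\log J(u)$ equal $-Du+o(u)$. Hence $T(v)=v/D+o(v)$ and $\log\tilde h(v)=o(v)$. The first two limits in (i) follow from
\[
\int_1^U\log H_u(z)\,du=\int_U^{U+z}\log m-\int_1^{1+z}\log m
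\]
and from $\int_1^Uh=\log J(1)-\log J(U)$.

To compare $h$ with $\tilde h$, consider the monotone curve
\[
\{(u,v):m(u)\le e^{-v}\le m(u^-)\}
\]
between $(T(1),1)$ and $(T(V),V)$. If we parametrise it by $u+v$, then $u$, $v$ and $y=e^{-v}/J(u)$ are Lipschitz functions, and $dy/y=h(u)\,du-dv$. On the curve, $y=h(u)$ except at countably many values of $u$, and $y=\tilde h(v)$ except at countably many values of $v$. Multiplying by $\psi(y)$, for any continuous $\psi$ on $(0,\infty)$, and integrating, we obtain the exact identity
\begin{multline}
\int_1^V\psi(\tilde h)\,dv=\int_{T(1)}^{T(V)}h\,\psi(h)\,du\\
-\int_{\tilde h(1)}^{\tilde h(V)}\psi(y)\,\frac{dy}{y}.
\label{identity}
\end{multline}

For $\psi(y)=1/y$, the right side is $T(V)+1/\tilde h(V)+O(1)$. The variable $X$ has the law of $T$ evaluated at a standard exponential variable, so
\[
\frac1{\tilde h(V)}=\int_0^\infty\big(T(V+w)-T(V)\big)e^{-w}dw=o(V).
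\]
This completes (i).

For $\psi(y)=\min(y,2D)$, the last term of Eq.~\eqref{identity} is $O(1+|\log\tilde h(V)|)=o(V)$, and
\[
y\,\psi(y)=2Dy-D^2+W(y).
\]
Dividing by $V$, and using $T(V)/V\to1/D$ and $\langle h\rangle_U\to D$, gives (ii).

For (iii), we first show that for each $\eps>0$ there is $L=L(\eps,D)$ such that
\begin{equation}
\int_{u-L}^{u+L}W(h)\le\frac1L\quad\Longrightarrow\quad\Delta_D(\zeta,e^{-u})\le\eps.
\label{tauber}
\end{equation}
Suppose not. After translating $u$ to $0$, we get a sequence of laws of $X$ for which $h\to D$ in measure on bounded intervals, while $\sup_z|H_0(z)-e^{-Dz}|>\eps$. The functions
\[
u+1/h(u)=\mathbb E(X\mid X>u)
\]
are nondecreasing and converge in measure to the continuous function $u+1/D$. They therefore converge locally uniformly, and so $h\to D$ locally uniformly. It follows that
\[
H_0(z)=\frac{h(z)}{h(0)}\exp\Big(-\int_0^zh\Big)\to e^{-Dz}.
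\]
This convergence is uniform in $z$, because the limit is a continuous tail function. The contradiction proves Eq.~\eqref{tauber}.

By Theorem \ref{upper}(ii), applied to intervals with rational endpoints, there is $\eps=\eps(\M,D)$ such that, at a.e.\ point considered in (iii), $\Delta_D(\zeta,e^{-u})>\eps$ on a set of $u$ of lower density at least $1/2$. For these $u$ the integral in Eq.~\eqref{tauber} exceeds $1/L$. Integrating over $u$ gives
\[
\liminf_U\langle W(h)\rangle_U\ge\frac1{4L^2}.
\]
Now (ii) yields (iii), with $c=1/(4DL^2)$.
\end{proof}

With $t=e^{-z}$, part (i) says that the geometric mean of the ratio in Eq.~\eqref{delta} tends to $t^D$. In this averaged sense, the three laws of \cite{LFW} hold under their original hypothesis.

Part (iii) shows that averaging over the attractor does not repair the quantile-based estimator. If $D(\zeta)$ equals a non-integer constant $D$ almost everywhere, Fatou's lemma and Fubini's theorem give
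\begin{equation}
\limsup_{v\to\infty}\int\tilde h(v)\,d\nu(\zeta)\ge D+c.
\label{bias}
\end{equation}

\subsection{Consequences for the Gnedenko approach}\label{secgev}

Under Eq.~\eqref{hts} the two approaches are governed by the same tail $m$, so the obstruction passes to block maxima.

\begin{corollary}
The set of points at which Eq.~\eqref{hts} holds, and Eq.~\eqref{gumbel} holds for some $u_N\to\infty$ and some non-integer $D>0$, is $\nu$-null.
\end{corollary}

\begin{proof}
At such a point $Nm(u_N+y)\to e^{-Dy}$, locally uniformly in $y$ by monotonicity. Since also $Nm(u_{N+1})\to1$, we get $u_{N+1}-u_N\to0$. Every large $u$ is thus of the form $u_N+o(1)$, and so $H_u(z)\to e^{-Dz}$. Hence $\Delta_D(\zeta,r)\to0$. Apply Theorem \ref{upper}(ii) to the intervals with rational endpoints.
\end{proof}

\section{Examples}

The examples below are analytical, and no simulations are reported.

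\emph{The standard map.} Suppose that $\nu$ is absolutely continuous with respect to area, or to length on a smooth invariant circle. Lebesgue's differentiation theorem gives $\nu(B_r(\zeta))\sim c(\zeta)r^D$ almost everywhere, with $D=2$ or $D=1$, so the Pareto law holds. These are the two dimensions found numerically in \cite{LFW}. Both are integers, so those tests could not reveal the obstruction.

\emph{Dissipative attractors.} Let $\nu$ be an ergodic SRB measure of a $C^2$ diffeomorphism of a compact surface, with Lyapunov exponents $\lambda_+>0>\lambda_-$ and $\lambda_++\lambda_-<0$. Its entropy is $\lambda_+$ \cite{LS}, so Young's formula \cite{young} gives $D=1+\lambda_+/|\lambda_-|\in(1,2)$ almost everywhere. Theorem \ref{upper} applies with
\[
\gamma(D)=\frac{\lambda_+}{\lambda_++|\lambda_-|}.
\]
For every such attractor, the law with this $D$ holds on a set of dimension at most $1$, and Eq.~\eqref{bias} applies. For the classical H\'enon map, Ref.~\cite{delamo} quotes attractor-averaged estimates near $1.35$, against $1.26\pm0.02$ from other methods. The discrepancy has the sign given by Eq.~\eqref{bias}.

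\emph{Cantor sets.} For $0<D<1$ the exponent is $\gamma(D)=1$, and the law holds on a set of packing dimension zero. No self-similarity is needed.

\emph{Finite data sets.} Theorem \ref{upper}(i) assumes neither invariance nor a limit, so it applies to the empirical measure of any finite orbit. Take the distance to the $k$-th nearest data point as the threshold radius. Then at most a fraction $C\eps^\gamma$ of the data points admit a fit of accuracy $\eps$ with dimension in $I$. Here the reference point is counted among its own exceedances. If the ball holds $k'\ge2$ points, leaving it out changes $\Delta_I$ by at most $1/k'$. This covers reference points taken on the orbit itself, without stationarity or decorrelation.

\emph{Limits of the statements.} Integer dimension is not sufficient for the law. The natural measure on the four-corner Cantor set of ratio $1/4$ in the unit square has $D=1$. Around each of its points, however, there is no mass at distances strictly between $4^{-N}\sqrt2/4$ and $4^{-N}/2$, for every $N\ge0$. Some assumption on the distance is also necessary. For a circle rotation with the distance $|x-y|^{1/D}$, $D>1$, Lebesgue measure obeys the law exactly at all small radii.

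\section{Conclusions}

In a Euclidean or Riemannian phase space, the Pareto law of \cite{LFW} is a property of integer dimension. For fractional $D$, the largest possible frequency of fits of accuracy $\eps$ is $\eps^{1-\lfloor D\rfloor/D+o(1)}$, whether one counts reference points or thresholds. The largest possible dimension of the set where the law holds in the limit is $\lfloor D\rfloor$.

The local dimension can still be recovered from exceedances, for regular and chaotic motions alike. One should take the arithmetic mean of the estimates over the logarithm of the radius, or their harmonic mean over the logarithm of the exceedance probability. The arithmetic mean over the latter is too large whenever $D$ is fractional.

Several questions remain open. The constants in Theorems \ref{upper} and \ref{average}(iii) come from compactness and are not explicit, and we do not know whether the factor $\eps^{-o(1)}$ can be removed. Theorem \ref{upper} concerns the GPDs predicted in \cite{LFW}, with the dimension as the fitted parameter, and not fits in which $\xi$ and $\sigma$ vary independently. Theorem \ref{average} takes the limit of a long orbit first, and rates for finite orbits will require information on the dynamics. Finally, it would be useful to treat arbitrary norms, for which Marstrand's theorem has recently been proved in the plane \cite{DM}.

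\end{document}
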